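# The dynamic Cantor derivative logic of ℝⁿ is decidable exactly when n = 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández-Duque and Montacute proved that the logics of the Cantor derivative and "next" over arbitrary, $T_D$ and scattered spaces are finitely axiomatisable and decidable. They asked for the logic of Euclidean spaces, and of the plane in particular. We show that for $n\ge2$ the logic of $\mathbb R^n$ is not recursively enumerable, so it has no effective complete proof system. The logic of $\mathbb R$ is decidable, even with the tangled derivative, but it is not finitely axiomatisable. In particular, the older next–interior logic of the real line is decidable.

## 1. Introduction

Formulas are built from variables using $\neg,\wedge,\Diamond,\bigcirc$. A *model* on a space $X$ consists of a continuous map $f:X\to X$ and an assignment of arbitrary subsets of $X$ to the variables. Writing $dA$ for the set of limit points of $A$, we put
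$$\|\Diamond\varphi\|=d\|\varphi\|,\qquad \|{\bigcirc}\varphi\|=f^{-1}\|\varphi\|.$$
We abbreviate $\Box\varphi=\neg\Diamond\neg\varphi$, $\boxdot\varphi=\varphi\wedge\Box\varphi$ and $\iota\varphi=\varphi\wedge\Box\neg\varphi$. Thus $\boxdot$ is interior, and $\|\iota\varphi\|$ is the discrete set of isolated points of $\|\varphi\|$. The *depth* of a formula is its nesting depth of $\bigcirc$. For a space or class of spaces $\mathcal X$, let $\mathrm{Log}(\mathcal X)$ be the set of formulas true everywhere in all models on $\mathcal X$.

A set $B$ is *tangled* for $A_1,\dots,A_r$ ($r\geq1$) if $B\subseteq d(A_i\cap B)$ for all $i$. The largest such set is the *tangled derivative* $d^\infty(A_1,\dots,A_r)$. Adding a connective $\Diamond^\infty$ for it gives the logic $\mathrm{Log}^\infty(\mathcal X)$.

### Previous results

- The main theorem of Fernández-Duque and Montacute [4] is that **wK4C**, **K4C** and **GLC** axiomatise the logics of all spaces, $T_D$ spaces and scattered spaces. They have the finite Kripke model property, and so are decidable. The paper asks: "what is the dynamic $d$-logic of Euclidean spaces in general, and of the plane in particular?"
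- The same authors proved completeness and decidability, with the tangled derivative, for the class of metric spaces, for $\mathbb Q$ and for Cantor space [5]. They also axiomatised scattered systems with "henceforth" [6]. These results do not determine the logic of any $\mathbb R^n$.
- Without $\bigcirc$, the logic of each $\mathbb R^n$ is finitely axiomatisable and decidable, by work of Shehtman (see [10]). Goldblatt and Hodkinson [7] treated the tangled language.
- With interior in place of the derivative, the decidable logic **S4C** [1] is complete for the class of Euclidean spaces [13] and for the plane [3]. It is incomplete for $\mathbb R$, as shown by Kremer and Mints [9] and by Slavnov. Nogin and Nogin [11] found further validities on $\mathbb R$. To my knowledge, decidability over $\mathbb R$ has remained open even in this weaker language.
- The undecidability results for dynamic topological logic that I know of, such as [8], use "henceforth".

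### New results

Manifolds are Hausdorff topological manifolds without boundary.

**Theorem 1.** Let $\mathcal X$ be a class of manifolds, at least one of which has dimension at least 2. Then $\mathrm{Log}(\mathcal X)$ is not recursively enumerable, even when restricted to formulas of depth at most 2. This applies to each $\mathbb R^n$ with $n\ge2$, and to the class of all Euclidean spaces.

**Theorem 2.** $\mathrm{Log}^\infty(\mathbb R)$ is decidable. Hence so are $\mathrm{Log}(\mathbb R)$ and the next–interior logic of $\mathbb R$.

**Theorem 3.** $\mathrm{Log}(\mathbb R)$ cannot be axiomatised by formulas of bounded depth, using modus ponens, substitution and necessitation for $\Box$ and $\bigcirc$. In particular, it is not finitely axiomatisable.

So, for $n\geq 1$, the decidability theorem of [4] extends to $\mathbb R^n$ exactly when $n=1$, and finite axiomatisability fails for every $n$. Section 2 proves Theorem 1, Sections 3 and 4 prove Theorem 2, and Section 5 proves Theorem 3.

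## 2. Dimension at least two

We reduce from the word problem, a source of topological undecidability that goes back to Markov. An isolated point lets a formula say that two points have the same image, and hence that the image of a path is a loop. On a manifold, a small loop must contract.

By the Novikov–Boone theorem [2], some finitely presented group has unsolvable word problem. Fix a finite connected simplicial complex $K$, with base vertex $o$, having this fundamental group. Points of $|K|$ are convex combinations of vertices. The open star $\mathrm{st}(a)$ consists of the points with positive $a$-coordinate.

An *edge loop* is a sequence $\omega=(a_0,\dots,a_m)$ of vertices, with $m\ge3$, such that each $\{a_j,a_{j+1}\}$ is a simplex and $a_0=a_1=a_{m-1}=a_m=o$. Words in the generators translate effectively into edge loops. The trivial words are recursively enumerable, so the nontrivial words are not. Hence the set of edge loops that are not null-homotopic is not recursively enumerable.

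Put $a_{m+j}=a_j$ for $j\le m$. We also write $\omega:[0,2m]\to|K|$ for the piecewise linear map with $\omega(j)=a_j$, which traverses the loop twice.

### The formula

For a finite complex $L$ and variables $z_a$ indexed by its vertices, let
$$\mathrm{Cov}_L(z)=\bigvee_{\sigma\in L}\Big(\bigwedge_{a\in\sigma}z_a\wedge\bigwedge_{a\notin\sigma}\neg z_a\Big)\ \wedge\ \bigwedge_a(z_a\to\Box z_a),$$
where $\sigma$ ranges over nonempty simplices. This formula holds throughout an open set $W$ exactly when the sets $\|z_a\|\cap W$ are open and, at each point of $W$, the indices of the true variables form a simplex.

Let $\Pi$ be the path with vertices $0,\dots,2m$, and let $M=\{0,m,2m\}$. We use variables $p$ and $s$, variables $q_a$ for the vertices of $K$, and variables $r_0,\dots,r_{2m}$. Put $e_j=r_j\wedge\bigwedge_{i\ne j}\neg r_i$. Let $\Phi_\omega$ be the conjunction of:

1. ${\bigcirc}\iota p\wedge\neg{\bigcirc}{\bigcirc}\iota s$;
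2. ${\bigcirc}\Box\,\mathrm{Cov}_K(q)$;
3. ${\bigcirc}{\boxdot}\bigwedge_{a\ne o}(q_a\to{\bigcirc}\iota s)$;
4. $\Box\big(\mathrm{Cov}_\Pi(r)\wedge\bigwedge_j(r_j\to{\bigcirc}q_{a_j})\wedge\bigwedge_{j\in M}(e_j\to{\bigcirc}p)\big)$;
5. $\bigwedge_{j\in M}\Diamond e_j$.

This formula has depth 2 and is computable from $\omega$.

**Lemma 4.** If $\Phi_\omega$ is satisfiable on a manifold, then $\omega$ is null-homotopic.

*Proof.* Suppose $\Phi_\omega$ holds at $x$, and put $y=f(x)$. Choose an open coordinate ball $U$ about $y$ such that $\|p\|\cap U=\{y\}$, $\mathrm{Cov}_K(q)$ holds on $U\setminus\{y\}$, and the implications in (3) hold on $U$. Choose an open coordinate ball $B$ about $x$ such that $f(B)\subseteq U$ and the formula under $\Box$ in (4) holds on $B\setminus\{x\}$.

*Finding a loop.* The set $B\setminus\{x\}$ has at most two path components. By (5), one of them, $W$, meets $\|e_j\|$ for two different $j\in M$. If these are $0$ and $2m$, then $W$ also meets $\|e_m\|$. Otherwise $W$ would be partitioned by the relatively open sets $\bigcup_{j<m}\|r_j\|$ and $\bigcup_{j>m}\|r_j\|$.

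So for some $l\in\{0,m\}$ there is a path $\gamma:[0,1]\to W$ from an $e_l$-point to an $e_{l+m}$-point. By (4), $\delta=f\gamma$ is a loop in $U$ based at $y$.

Choose a partition of unity $(\alpha_j)$ on $[0,1]$ with compact supports $\operatorname{supp}\alpha_j\subseteq\gamma^{-1}\|r_j\|$. Then $\mu=\sum_j j\alpha_j$ is a path in $[0,2m]$ from $l$ to $l+m$. Hence $\omega\mu$ is homotopic, relative to its endpoints, to the given edge loop. At each $t$ at most two of the $\alpha_j(t)$ are nonzero, and their indices are consecutive. Therefore
$$\omega\mu(t)=\sum_j\alpha_j(t)\,a_j.$$

*Mapping $U$ to $|K|$.* The sets $\|q_a\|$ need not form a suitable cover at $y$, so we modify them. Let
$$Z=\bigcup_{j:\,a_j\ne o}f\delta(\operatorname{supp}\alpha_j).$$
By (3) and (4), this is a compact subset of the discrete set $\|\iota s\|$, so it is finite. The set $Y=U\cap f^{-1}Z$ is closed in $U$, and $y\notin Y$ by (1). Put
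$$O_o=(U\setminus Y)\cup\big(\|q_o\|\cap (U\setminus\{y\})\big),\qquad O_a=\|q_a\|\cap Y\quad(a\ne o).$$
Clearly $O_o$ is open. For $a\ne o$, the map $f$ sends the open set $\|q_a\|\cap(U\setminus\{y\})$ into the discrete space $\|\iota s\|$. The preimage of $Z$ under this restriction is $O_a$, so $O_a$ is open too.

For $z\in U$ let $\sigma(z)=\{a:z\in O_a\}$. This equals $\{o\}$ off $Y$ and $\{a:z\in\|q_a\|\}$ on $Y$, so it is always a simplex. A partition of unity subordinate to $(O_a)$ therefore gives a continuous map $\nu:U\to|K|$ with $\nu(z)$ in the closed simplex $\sigma(z)$.

If $\alpha_j(t)>0$, then $\delta(t)\in\|q_{a_j}\|$, and moreover $\delta(t)\in Y$ if $a_j\ne o$. In either case $a_j\in\sigma(\delta(t))$. Thus $\omega\mu(t)$ and $\nu\delta(t)$ both lie in the simplex $\sigma(\delta(t))$, which is $\{o\}$ for $t=0,1$. The straight-line homotopy shows that these two based loops are homotopic. Since $U$ is simply connected, $\nu\delta$ is null-homotopic. ∎

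**Lemma 5.** If $\omega$ is null-homotopic, then $\Phi_\omega$ is satisfiable on every manifold $X$ of dimension $n\ge2$.

*Proof.* Let $\ell:[-1,1]\to[1,m-1]$ be the increasing affine bijection. Choose a continuous $H:[-1,1]\times[0,1]\to|K|$ with $H(t,0)=\omega(\ell(t))$ and with $H=o$ on the other three sides.

Write $\mathbb R^n=\mathbb R\times\mathbb R^{n-1}$, fix a unit vector $u\in\mathbb R^{n-1}$, and let
$$C=\{(t,z):|t|\le1,\ |z-3u|\le1\}.$$
The cylinders $10^{-i}C$, for $i\ge1$, lie in the disjoint shells $2\cdot10^{-i}\le|w|\le5\cdot10^{-i}$. Define $G:\mathbb R^n\to|K|$ by
$$G(10^{-i}(t,z))=H(t,|z-3u|)\qquad((t,z)\in C,\ i\ge1),$$
and $G=o$ elsewhere. Since $G=o$ on the boundary of each cylinder, $G$ is continuous away from $0$.

Let $\Gamma:[0,m]\to\mathbb R^n$ be the piecewise linear path that visits
$$0,\quad(-3,3u),\quad(-1,3u),\quad(1,3u),\quad(3,3u),\quad0$$
at times $0,\frac12,1,m-1,m-\frac12,m$. Extend it periodically to $[0,2m]$. Its image is a triangle. On the two slanted sides $\langle z,u\rangle=|t|$, so these sides miss $10^jC$ for every $j\in\mathbb Z$. On the remaining side $\langle z,u\rangle=3$, so it meets $10^jC$ only for $j=0$. Consequently
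$$G(10^{-i}\Gamma(t))=\omega(t)\qquad(i\ge1,\ 0\le t\le2m).\tag{$*$}$$

Let $\theta:(0,1]\to[0,2m]$ take the values $0$ and $2m$ alternately at the points $1/i$, and be linear in between. Let $\eta:[0,1]\to[0,\frac1{10}]$ be continuous, with $\eta(0)=0$ and $\eta=10^{-i}$ on $[2\cdot10^{-i},5\cdot10^{-i}]$ for $i\geq1$. On the closed unit ball $D$ define $F_0(0)=0$ and
$$F_0(w)=10^{-i}\Gamma(\theta(|w|))\quad\text{for }\tfrac1{i+1}\le|w|\le\tfrac1i,\qquad F_1(w)=(\eta(|w|),0).$$
Both maps are continuous (for $F_0$, use $\Gamma(0)=\Gamma(2m)=0$), and both send $D$ into its interior.

Take three disjoint translates $D_0,D_1,D_2$ of $D$ in a chart $\mathbb R^n\subseteq X$, each with its own translated coordinates. Let $f$ be $F_0:D_0\to D_1$ and $F_1:D_1\to D_2$. By Tietze's theorem, extend $f$ to a continuous self-map of the chart that is constant outside a compact set. Extend it to $X$ by that constant. Interpret the variables as follows:

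- $\|r_j\|=\{w\in D_0\setminus\{0\}:|\theta(|w|)-j|<1\}$;
- $\|p\|=\{0\}\subseteq D_1$, and $\|q_a\|=\{w\in D_1:G(w)\in\mathrm{st}(a)\}$;
- $\|s\|=\{(10^{-i},0):i\ge1\}\subseteq D_2$.

We check $\Phi_\omega$ at the centre of $D_0$. Clause (1) is immediate, and (2) follows from continuity of $G$ away from $0$. For (3), if $a\ne o$ then every $q_a$-point lies in a cylinder, which $F_1$ sends to an isolated point of $\|s\|$.

On $D_0\setminus\{0\}$ the formula $\mathrm{Cov}_\Pi(r)$ holds, and $e_j$ holds exactly where $\theta(|w|)=j$. This gives (5). The rest of (4) follows from $(*)$, because $\omega(t)\in\mathrm{st}(a_j)$ when $|t-j|<1$, and $\Gamma(j)=0$ for $j\in M$. ∎

*Proof of Theorem 1.* By Lemmas 4 and 5, $\neg\Phi_\omega\in\mathrm{Log}(\mathcal X)$ if and only if $\omega$ is not null-homotopic. ∎

## 3. The real line: reduction to $F_\sigma$ sets

Let $I=[0,1]$. Call a continuous map $f:I\to I$ *proper* if $f^{-1}(0)=\{0\}$ and $f^{-1}(1)=\{1\}$.

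In a metric space, $dA=d\overline A$ and this set is closed. Hence the closure of a tangled set is tangled, and the values of $d^\infty$ are closed too. Both operators are monotone.

**Lemma 6.** If $h$ is continuous and open and has discrete fibres, then $h^{-1}$ commutes with $d$ and $d^\infty$.

*Proof.* Continuity and discreteness of fibres give $dh^{-1}A\subseteq h^{-1}dA$, and openness gives the converse. It follows that preimages of tangled sets are tangled. Conversely, if $B$ is tangled for the sets $h^{-1}A_i$, then
$$B\subseteq dh^{-1}(A_i\cap hB)=h^{-1}d(A_i\cap hB).$$
So $hB$ is tangled for the $A_i$. ∎

Fix a formula $\varphi$ of the tangled language, of depth at most $k$. Let $\Sigma$ be its set of subformulas. A *type* is a subset of $\Sigma$ that respects the Boolean connectives. For types $t,t'$, write $t\rightsquigarrow t'$ if ${\bigcirc}\psi\in t\Leftrightarrow\psi\in t'$ for all ${\bigcirc}\psi\in\Sigma$.

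For a map $\tau$ from $I$ to types, put $\tau[\psi]=\{x:\psi\in\tau(x)\}$. Call $\tau$ *coherent* if
$$\tau[\Diamond\psi]=d\tau[\psi],\qquad \tau[\Diamond^\infty(\psi_1,\dots,\psi_r)]=d^\infty(\tau[\psi_1],\dots,\tau[\psi_r])$$
for all formulas of these forms in $\Sigma$.

A *realisation* of $\varphi$ consists of continuous maps $f_0,\dots,f_{k-1}:I\to I$ and coherent maps $\tau_0,\dots,\tau_k$ such that $\tau_0[\varphi]\ne\varnothing$ and $\tau_j(x)\rightsquigarrow\tau_{j+1}(f_jx)$ for all $x$ and all $j<k$. It is *proper* if all the $f_j$ are.

**Lemma 7.** If $\varphi$ has a realisation, it is satisfiable on $\mathbb R$. If it is satisfiable on $\mathbb R$, it has a proper realisation.

*Proof.* Given a realisation, let $h:\mathbb R\to I$ be $h(x)=\operatorname{dist}(x,2\mathbb Z)$, and let $U_j=(4j-1,4j+2)$. For $j<k$ put $f(x)=4(j+1)+f_j(hx)$ on $\overline{U_j}$, and extend $f$ continuously to $\mathbb R$. Then $f(U_j)\subseteq U_{j+1}$, and $hf=f_jh$ on $U_j$. Make a variable true at $x\in U_j$ when it belongs to $\tau_j(hx)$.

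Lemma 6 applies to $h|_{U_j}$ and to the inclusion $U_j\subseteq\mathbb R$. So induction on formulas gives $\|\psi\|\cap U_j=h^{-1}\tau_j[\psi]\cap U_j$ for all $\psi\in\Sigma$ of depth at most $k-j$. Hence $\varphi$ is satisfied.

Conversely, let $\varphi$ hold at $x$ in a model on $\mathbb R$. Choose bounded open intervals $V_0\ni x$ and $V_{j+1}\supseteq f(\overline{V_j})$. Choose compact intervals $X_j$ containing $\overline{V_j}$ in their interiors. Let $f_j:X_j\to X_{j+1}$ agree with $f$ on $\overline{V_j}$, send each endpoint to the corresponding endpoint, and be linear on the two remaining pieces.

Evaluate formulas on $X_k,X_{k-1},\dots,X_0$ in turn, using the restricted valuation. Read ${\bigcirc}\psi$ as false on $X_k$, and as an $f_j$-preimage on $X_j$ for $j<k$. By Lemma 6 for inclusions, formulas of depth at most $k-j$ keep their original truth values on $V_j$. Rescaling each $X_j$ to $I$ gives a proper realisation. ∎

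Valuations are arbitrary sets. The next lemma replaces them by $F_\sigma$ constraints, where $N_t$ is the set of points at which the type $t$ is forbidden.

**Lemma 8.** For each coherent $\tau$ there are $F_\sigma$ sets $N_t$, indexed by types, such that:

- $x\notin N_{\tau(x)}$ for all $x$;
- every $\tau'$ satisfying $x\notin N_{\tau'(x)}$ for all $x$ is coherent.

*Proof.* Let $O$ be $d$ or $d^\infty$. We claim that for any arguments $A_i\subseteq I$ there are countable sets $C_i$ and $G_\delta$ sets $G_i$ with
$$C_i\subseteq A_i\subseteq G_i,\qquad O(\vec C)=O(\vec A)=O(\vec G).$$
For $d$, take a countable dense subset and the closure.

For $d^\infty$, let $B=d^\infty(\vec A)$ and take $C_i$ countable and dense in $A_i\cap B$. Then $B$ is tangled for $\vec C$, so $d^\infty(\vec C)=B$.

To obtain $\vec G$, define a decreasing transfinite sequence with $B_0=I$, taking intersections at limits. Stop when $B_\alpha$ is tangled for $\vec A$. If it is not, there are $x\in B_\alpha$, an index $i$, and a set $U\ni x$ from a fixed countable base such that
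$$R_\alpha=(U\setminus\{x\})\cap B_\alpha$$
misses $A_i$. Put $B_{\alpha+1}=B_\alpha\setminus U$. No $U$ is used twice, so the process stops after countably many steps, at a subset of $B$.

Each $B_\alpha$ is closed, so each $R_\alpha$ is $F_\sigma$. Let $G_i$ be the complement of the union of the $R_\alpha$ chosen with index $i$. Suppose that $B'$ is tangled for $\vec G$ and $B'\subseteq B_\alpha$. For the data chosen at step $\alpha$ we have $U\cap B'\cap G_i\subseteq\{x\}$, and so $B'$ misses $U$. By induction $B'$ is contained in every $B_\alpha$, and hence in $B$. This proves the claim.

Now let $\chi\in\Sigma$ have main connective $\Diamond$ or $\Diamond^\infty$, with arguments $\psi_i$. Apply the claim to the sets $\tau[\psi_i]$. Let $N_t$ be the union, over all such $\chi$, of the following $F_\sigma$ sets:

- $\tau[\chi]$ if $\chi\notin t$, and $I\setminus\tau[\chi]$ if $\chi\in t$;
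- for each $i$, the set $C_i$ if $\psi_i\notin t$, and $I\setminus G_i$ if $\psi_i\in t$.

Clearly $x\notin N_{\tau(x)}$. For $\tau'$ as in the statement, we have $\tau'[\chi]=\tau[\chi]$ and $C_i\subseteq\tau'[\psi_i]\subseteq G_i$. Coherence of $\tau'$ follows by monotonicity. ∎

Order the types linearly. A *$j$-tuple* is a family $P=(P_{i,t})$ of subsets of $I$, indexed by $j\le i\le k$ and by types $t$. For $x\in I$, let $t_k$ be the least type with $x\notin P_{k,t_k}$. Then, for $i=k-1,\dots,j$, let $t_i$ be the least type with $t_i\rightsquigarrow t_{i+1}$ and $x\notin P_{i,t_i}$. If all these types exist, put $\tau_P(x)=t_j$.

Call $P$ *good* if $\tau_P$ is total and coherent and, in the case $j=0$, also $\tau_P[\varphi]\ne\varnothing$. For $j<k$, let $P^-$ be the $(j+1)$-tuple obtained by deleting the sets $P_{j,t}$.

A *certificate* consists of continuous maps $f_0,\dots,f_{k-1}:I\to I$ and good $j$-tuples $P^j$ of $F_\sigma$ sets, for $j\le k$, such that
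$$(P^j)^-=f_j^{-1}P^{j+1}\qquad(j<k).$$
Preimages of tuples are taken componentwise.

**Lemma 9.** If there is a certificate, then $\varphi$ is satisfiable on $\mathbb R$. If $\varphi$ is satisfiable on $\mathbb R$, there is a certificate whose maps are proper.

*Proof.* In a certificate, $\tau_{P^j}(x)\rightsquigarrow\tau_{(P^j)^-}(x)=\tau_{P^{j+1}}(f_jx)$. So a certificate yields a realisation, and Lemma 7 applies.

Conversely, take a proper realisation. Let $(N'_{j,t})_t$ be given by Lemma 8 for $\tau_j$. Fix a point of $\tau_0[\varphi]$ and add it to each $N'_{0,t}$ with $\varphi\notin t$. Define
$$N_{0,t}=N'_{0,t},\qquad N_{j+1,t}=N'_{j+1,t}\cup f_j\Big(\bigcap_{t'\rightsquigarrow t}N_{j,t'}\Big),$$
where an empty intersection is $I$. These sets are $F_\sigma$, because $F_\sigma$ subsets of $I$ are $\sigma$-compact.

By induction on $j$, we have $z\notin N_{j,\tau_j(z)}$ for all $z$. Indeed, if $z=f_jx$, then $t'=\tau_j(x)$ satisfies $t'\rightsquigarrow\tau_{j+1}(z)$ and $x\notin N_{j,t'}$.

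Put $P^k=(N_{k,t})_t$ and $P^j=((N_{j,t})_t,\ f_j^{-1}P^{j+1})$. By the previous paragraph, $\tau_{P^k}$ is total. If $t=\tau_{P^{j+1}}(f_jx)$, then $f_jx\notin N_{j+1,t}$, so some $t'\rightsquigarrow t$ has $x\notin N_{j,t'}$. By downward induction, every $\tau_{P^j}$ is total. Each is coherent by Lemma 8, and the chosen point lies in $\tau_{P^0}[\varphi]$. ∎

## 4. The real line: eliminating the continuous maps

### Tools

A set of $m$-tuples of subsets of the binary tree $2^*$ is *regular* if it is definable in monadic second-order logic (MSO) over the tree. We use two standard results.

**(R1)** The MSO theory of the binary tree is decidable. The regular sets are, effectively, those recognised by nondeterministic Muller tree automata (Rabin [12]; see [14]).

**(R2)** Consider a game whose vertices lie in $2^*\times F$, with $F$ finite. Suppose its edges, its ownership of vertices and a finite colouring are given by MSO formulas with set parameters. Suppose the winner of an infinite play depends only on the set of colours seen infinitely often, and a player who cannot move loses. Then the winning regions are effectively MSO-definable from the parameters. This combines the finite-memory reduction of Muller games to parity games [14] with the fixed-point definition of winning regions of parity games on arbitrary graphs [15].

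### Codes

Coding reals and $F_\sigma$ sets in the tree goes back to [12]. We need the freedom to choose the cut points.

A *subdivision* is a family $(I_v)_{v\in2^*}$ of nondegenerate closed intervals such that:

- $I_\varepsilon=I$;
- $I_v$ is cut at an interior point $c_v$ into a left part $I_{v0}$ and a right part $I_{v1}$;
- along each branch $\beta\in2^\omega$ the intervals shrink to a point $\pi(\beta)$.

The last condition is equivalent to density of the cut points. The map $\pi:2^\omega\to I$ is a quotient map. It identifies exactly the pairs $v01^\omega,v10^\omega$, whose image is $c_v$.

A set $S\subseteq2^*$ *codes* $A\subseteq I$ if, for every branch $\beta$,
$$\pi(\beta)\in A\iff\text{only finitely many prefixes of }\beta\text{ lie in }S.$$
The sets of branches defined by the right-hand side are exactly the $F_\sigma$ subsets of $2^\omega$. So, for any subdivision, the sets that have codes are exactly the $F_\sigma$ sets. Tuples are coded componentwise.

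A set $S$ is a code exactly when it treats $v01^\omega$ and $v10^\omega$ alike for every $v$. This is an MSO condition, independent of the subdivision. The set $\mathcal G_j$ of codes of good $j$-tuples is likewise effectively regular and independent of the subdivision. Indeed, goodness can be expressed using the order and quantifiers over points and closed sets. Points are represented by branches, the order by the lexicographic order modulo the identifications, and closed sets by subtrees.

Let $\mathcal L$ be regular and let $P$ be a tuple of subsets of $I$.

- $\mathcal L$ *accepts* $P$ if $P$ has a code in $\mathcal L$ for some subdivision.
- $\mathcal L$ *captures* $P$ if there is a countable $D\subseteq(0,1)$ such that $P$ has a code in $\mathcal L$ for every subdivision whose cut points include $D$.

Capturing implies accepting. To see this, enlarge $D$ to a countable dense set, enumerate it, and always cut an interval at the first listed point in its interior.

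**Proposition 10.** From a regular $\mathcal L$ one can compute a regular $\mathcal L^\to$ such that, for every tuple $P$ of $F_\sigma$ sets:

(a) if $\mathcal L^\to$ accepts $P$, then $\mathcal L$ accepts $f^{-1}P$ for some continuous $f:I\to I$;

(b) if $\mathcal L$ captures $f^{-1}P$ for some proper $f$, then $\mathcal L^\to$ captures $P$.

We define $\mathcal L^\to$ by a game in which Eve builds $f$ together with a run of an automaton on its domain. The difficulty is that $f$ may leave and return to a value infinitely often, and continuity requires these excursions to shrink. We enforce this by letting her opponent, Adam, prescribe their size.

### The game

Take a Muller automaton for $\mathcal L$ whose states store the letter being read. It has states $Q$, initial states $Q_0$, transitions $\Delta\subseteq Q^3$, a letter map $\ell:Q\to\{0,1\}^m$, and a family $\mathcal F$ of nonempty accepting sets of states.

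Say that $E\subseteq Q$ *matches* $b\in\{0,1\}^m$ if $E\in\mathcal F$ and, for each $i$,
$$b_i=1\iff\ell(q)_i=0\text{ for all }q\in E.$$
Let $\rho:2^*\to Q$ start in $Q_0$ and obey $\Delta$. Write $\mathrm{Inf}(\alpha)$ for the set of states occurring infinitely often along a branch $\alpha$. The definitions give:

(†) $\rho$ is an accepting run on a code of a tuple $P'$ if and only if, for every $\alpha$, the set $\mathrm{Inf}(\alpha)$ matches the membership vector in $P'$ of the point determined by $\alpha$.

Let $q\in Q$, $l,r\in\{0,1\}$ and $b\in\{0,1\}^m$. A *block* for $(q,l,r,b)$ consists of the following data.

- A nonempty prefix-closed set $T\subseteq2^*$ in which every node has zero or two children. It must have a leaf in $0^*$, called *first*, and a leaf in $1^*$, called *last*.
- A labelling $\rho:T\to Q$ with $\rho(\varepsilon)=q$ that obeys $\Delta$. For every infinite branch $\alpha$ of $T$, the set $\mathrm{Inf}(\alpha)$ must match $b$.
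- For each leaf, a *side* $s\in\{0,1\}$ and a designation as *big* or *small*. Only finitely many leaves are big. The first and last leaves are big, and have sides $l$ and $r$ respectively.

The *trivial* block $T=\{\varepsilon\}$ is allowed when $l=r$.

For a leaf $u$ with side $s$, let $E_u$ be the set of states at the nonempty prefixes of $u$. Put $l_u=s$ if $u$ is first, and $l_u=1-s$ otherwise. Put $r_u=s$ if $u$ is last, and $r_u=1-s$ otherwise. The *record* of $u$ consists of $s,\rho(u),E_u,l_u,r_u$ and its designation.

Now let $S$ be a tuple of codes. Let $b(\beta)$ be the membership vector that $S$ assigns to a branch $\beta$, and put $b_v=b(v01^\omega)$.

Positions of the game have the form $(v,q,l,r)$, with $v\in2^*$. Informally, the current interval of the domain carries the state $q$ and is to be mapped into $I_v$. Its left and right ends are to go to endpoints number $l$ and $r$ of $I_v$, where $0$ means left and $1$ means right. A round is played as follows.

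1. Eve chooses a block for $(q,l,r,b_v)$. She loses if there is none.
2. Adam chooses a leaf $u$, say with side $s$, and an integer $n\ge0$. If $u$ is big, he must choose $n=0$.
3. The next position is $(vs(1-s)^n,\ \rho(u),\ l_u,\ r_u)$, where $(1-s)^n$ denotes $n$ copies of the letter $1-s$.

In an infinite play, the nodes $v$ determine a branch $\beta$. Eve wins if the set of states that belong to $E_u$ in infinitely many rounds matches $b(\beta)$. In particular, she loses if eventually all blocks are trivial.

Let $\mathcal L^\to$ be the set of tuples of codes $S$ for which Eve has a winning strategy from $(\varepsilon,q,0,1)$ for some $q\in Q_0$.

### Regularity

A block affects the game only through the set of records of its leaves, and there are finitely many possible records. The statement that a given set of records arises from some block for $(q,l,r,b)$ is an MSO sentence, so it is decidable by (R1). We may therefore let Eve choose a set of records from a computable finite list, and let Adam choose a record and $n$.

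This game has its vertices in $2^*\times F$ for a finite $F$, and its moves are MSO-definable from $S$. Give a round from $v$ to $v'$ the colour
$$\big(E_u,\ \{i:S_i\text{ contains a prefix of }v'\text{ longer than }v\}\big),$$
stored in the next vertex. The colours seen infinitely often determine $b(\beta)$ and the winner. By (R2), $\mathcal L^\to$ is effectively regular.

### Proof of (a)

Let $S\in\mathcal L^\to$ code $P$ for the subdivision $(I_v)$, and fix a winning strategy for Eve.

Place her first block at the root of a new tree and enumerate its small leaves. At the $i$-th small leaf let Adam choose $n=i$, and at a big leaf let him choose $n=0$. Graft Eve's reply onto that leaf, and continue in the same way in every block.

Because the strategy wins, only finitely many trivial blocks occur in succession. We therefore obtain a labelling $\rho:2^*\to Q$ that starts in $Q_0$ and obeys $\Delta$. Each node is a non-leaf node of exactly one block.

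Define $F:2^\omega\to I$ as follows.

- If $\alpha$ eventually stays in one block, played at a position with node $v$, put $F(\alpha)=c_v$.
- Otherwise $\alpha$ determines an infinite play, with limit branch $\beta$. Put $F(\alpha)=\pi(\beta)$.

In both cases $\mathrm{Inf}(\alpha)$ matches the membership vector of $F(\alpha)$ in $P$. In the first case this is part of the definition of a block, and in the second it holds because Eve wins the play.

If a block played at $(v,q,l,r)$ is rooted at $u$, then
$$F(u2^\omega)\subseteq I_v,\qquad F(u0^\omega)=\pi(vl^\omega),\qquad F(u1^\omega)=\pi(vr^\omega).\tag{‡}$$
The inclusion holds because later positions have nodes extending $v$. For the first equation, note that the branch $u0^\omega$ always passes through first leaves. These are big, have side $l$, and preserve $l$. The second equation is symmetric.

*$F$ is continuous.* At a branch through infinitely many blocks, this follows from the inclusion in (‡). Suppose instead that $\alpha$ stays in a block played at $v$, and fix $N$. A sufficiently long prefix $u$ of $\alpha$ is extended by no big leaf of this block and by none of its first $N$ small leaves. Then
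$$F(u2^\omega)\subseteq I_{v01^N}\cup I_{v10^N},$$
and these sets shrink to $c_v=F(\alpha)$ as $N\to\infty$.

*$F$ respects the identifications.* Let $u$ be a non-leaf node of a block played at $v$. If the branch $u01^\omega$ stays in that block, its value is $c_v$. Otherwise it equals $u'1^\omega$ for a leaf $u'$ of the block that is not last. If $u'$ has side $s$, then $r_{u'}=1-s$, and (‡) gives the value $\pi(vs(1-s)^\omega)=c_v$. Symmetrically, $F(u10^\omega)=c_v$.

Hence $F=f\pi_0$ for a continuous $f:I\to I$, where $\pi_0$ is the quotient map of the dyadic subdivision. By (†), $\rho$ is an accepting run on a code of $f^{-1}P$. ∎

### Proof of (b)

Let $D$ witness that $\mathcal L$ captures $f^{-1}P$. We may assume that $D$ is dense. Since $f$ is proper, $f(D)\subseteq(0,1)$. Take any subdivision $(I_v)$ whose cut points include $f(D)$, and any code $S$ of $P$ for it. We show that $S\in\mathcal L^\to$.

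*Subdividing the domain.* Interiors and boundaries of intervals are taken in $\mathbb R$. An *excursion* is a pair $(J,v)$, where $J\subseteq I$ is a nondegenerate closed interval with
$$f(\operatorname{int}J)\subseteq\operatorname{int}I_v,\qquad f(\partial J)\subseteq\partial I_v.$$
Since $f$ is proper, $(I,\varepsilon)$ is an excursion.

Given an excursion, put $Z=J\cap f^{-1}(c_v)$. This is a compact subset of $\operatorname{int}J$. Call the closures of the components of $J\setminus Z$ *gaps*. Each gap $J'$ has a unique *side* $s$ such that $(J',vs)$ is an excursion.

Choose a countable dense set $Z_0\subseteq Z$ that contains $D\cap Z$ and all endpoints of gaps lying in $Z$, and enumerate it. Starting with $J$, repeatedly cut each interval at the first listed point in its interior, if there is one. This produces a tree $T(J,v)$ of intervals. Every point of $Z_0$ is used, the $i$-th within $i$ rounds of cutting. By the choice of $Z_0$, the leaves are exactly the gaps.

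Start with $T(I,\varepsilon)$. Whenever $J'$ is a leaf of $T(J,v)$ with side $s$, graft $T(J',vs)$ onto it. Call the excursions arising in this process *constructed*. Only finitely many one-node trees occur in succession, because $f$ is nonconstant on an excursion while the $I_v$ shrink along every branch. So we obtain a family $(J_u)_{u\in2^*}$.

Every $x\in D$ is a cut point of this family. To see this, write $f(x)=c_w$. Suppose that $(J,v)$ is constructed, $x\in\operatorname{int}J$, and $v$ is a proper prefix of $w$. Then $x\notin Z$, so $x$ is interior to a gap, whose side $s$ makes $vs$ a prefix of $w$. Starting from $(I,\varepsilon)$, we thus reach a constructed excursion $(J,w)$ containing $x$. There $x\in Z_0$, as required.

Since $D$ is dense, $(J_u)$ is a subdivision. By the choice of $D$, there is an accepting run $\rho$ on a code of $f^{-1}P$ for this subdivision.

*Eve's strategy.* At a position $(v,q,l,r)$, Eve keeps a node $u$ such that:

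- $(J_u,v)$ is a constructed excursion and $q=\rho(u)$;
- $f$ sends the left and right ends of $J_u$ to endpoints $l$ and $r$ of $I_v$.

She starts with $u=\varepsilon$ at the position $(\varepsilon,\rho(\varepsilon),0,1)$.

She plays $T(J_u,v)$, labelled by $\rho$ and with the sides defined above. She declares a leaf $u'$ big if it is first or last, or if only finitely many leaves share its triple $(s,\rho(u'),E_{u'})$.

This is a block. There are finitely many triples, and hence finitely many big leaves. The first and last gaps exist because $Z$ is a compact subset of $\operatorname{int}J_u$, and they have sides $l$ and $r$. An infinite branch $\alpha$ of the tree converges to a limit of cut points in $Z$, and hence to a point of $Z$. By (†), $\mathrm{Inf}(\alpha)$ matches $b_v$.

If Adam chooses a big leaf, Eve moves $u$ to that leaf. The invariant is preserved, because gap endpoints in $Z$ are sent to $c_v$, which is endpoint $1-s$ of $I_{vs}$.

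Suppose Adam chooses a small leaf with side $s$ and a number $n$. Put $w=vs(1-s)^n$. Infinitely many leaves have the same record as the chosen one. Their intervals have disjoint interiors, and $f$ sends all their endpoints to $c_v$. By uniform continuity, one of these intervals, $J'$, satisfies
$$f(J')\subseteq\operatorname{int}I_w\cup\{c_v\}.$$
For $i<n$, the tree $T(J',vs(1-s)^i)$ then has a single node, with side $1-s$. So $(J',w)$ is constructed. Eve moves $u$ to the leaf $J'$. The next position depends only on $v$, the record and $n$, so the invariant is again preserved.

*The strategy wins.* In any play, Eve's nodes $u$ increase along a single branch $\alpha$. They are unbounded, since only finitely many one-node trees occur in succession. Her changes of leaf preserve records, so the sets $E_{u'}$ of the play are the sets of states on consecutive segments of $\alpha$. The states that belong to infinitely many of them therefore form $\mathrm{Inf}(\alpha)$.

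Let $x$ be the point determined by $\alpha$, and let $\beta$ be the limit branch of the play. Then $f(x)\in I_v$ at every position, so $f(x)=\pi(\beta)$. By (†), $\mathrm{Inf}(\alpha)$ matches the membership vector of $x$ in $f^{-1}P$, which is $b(\beta)$. So Eve wins. ∎

### Proof of Theorem 2

Given $\varphi$ of depth $k$, compute the regular sets
$$\mathcal L_0=\mathcal G_0,\qquad\mathcal L_{j+1}=\mathcal G_{j+1}\cap(\mathcal L_j^-)^\to\qquad(j<k).$$
Here $\mathcal L_j^-$ is the projection of $\mathcal L_j$ that deletes the coordinates $(j,t)$. We claim that $\varphi$ is satisfiable on $\mathbb R$ if and only if $\mathcal L_k\ne\varnothing$. By (R1), the latter condition is decidable.

Suppose $\varphi$ is satisfiable. By Lemma 9, take a certificate with proper maps. The set $\mathcal G_j$ contains all codes of $P^j$, for all subdivisions. In particular, $\mathcal L_0$ captures $P^0$. If $\mathcal L_j$ captures $P^j$, then $\mathcal L_j^-$ captures $f_j^{-1}P^{j+1}$, and so $\mathcal L_{j+1}$ captures $P^{j+1}$ by Proposition 10(b). Hence $\mathcal L_k\ne\varnothing$.

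Conversely, if $\mathcal L_k\ne\varnothing$, then it accepts a good $k$-tuple $P^k$ of $F_\sigma$ sets. Suppose that $\mathcal L_{j+1}$ accepts $P^{j+1}$. By Proposition 10(a), there is a continuous $f_j$ such that $f_j^{-1}P^{j+1}$ has a code in $\mathcal L_j^-$ for some subdivision. Extend this code to a member of $\mathcal L_j\subseteq\mathcal G_j$. For the same subdivision, it codes a good $j$-tuple $P^j$ of $F_\sigma$ sets with $(P^j)^-=f_j^{-1}P^{j+1}$, and $\mathcal L_j$ accepts $P^j$. Downward induction produces a certificate, and Lemma 9 applies. ∎

## 5. The real line has no finite axiomatisation

Fix $k\ge1$. We construct a dynamic Kripke frame that validates all members of $\mathrm{Log}(\mathbb R)$ of depth at most $k$, but not all of $\mathrm{Log}(\mathbb R)$. Frame validity is preserved by the rules in Theorem 3, so this proves the theorem.

Let $F$ be the transitive frame on $\{r,a,b,e\}$ in which $r$ sees all four points, $a$ sees only $a$, and $b$ and $e$ see only $b$. Let $F^\circ$ be $F$ with the loop at $r$ removed, and let $F^-$ be the restriction of $F$ to $\{r,b\}$. Let $\mathfrak F_k$ be the disjoint union of the layers
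$$F_0=F^-,\qquad F_1=\dots=F_k=F,\qquad F_{k+1}=F^\circ.$$
Its transition map sends each point to its namesake in the next layer, and fixes the last layer pointwise.

**Lemma 11.** Every formula of depth at most $k$ that is satisfiable in $\mathfrak F_k$ is satisfiable on $\mathbb R$.

*Proof.* Call a surjection $\lambda$ from a compact interval to a frame *exact* if, for every $x$, the labels accumulating at $x$ are precisely the successors of $\lambda(x)$. Pulling back the types of a Kripke model along an exact map gives a coherent map.

Let $C$ be the middle-thirds Cantor set. Define a continuous map $h:I\to[-1,1]$ by $h=0$ on $C$ and $h(x)=(-1)^i\operatorname{dist}(x,C)$ on each complementary interval of length $3^{-i}$. Consider the following maps.

- $\lambda^\circ:[-1,1]\to F^\circ$ sends negative numbers to $a$, zero to $r$, the numbers $1/n$ with $n\ge2$ to $e$, and all other positive numbers to $b$.
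- $\lambda=\lambda^\circ h:I\to F$.
- $\lambda':I\to F$ is obtained from $\lambda$ by relabelling $(\frac13,\frac23)$ with $b$.
- $\lambda^-:I\to F^-$ sends $C$ to $r$ and its complement to $b$.

All four are exact. For $\lambda$ and $\lambda'$, note that every neighbourhood of a point of $C$ contains other points of $C$, and whole complementary intervals for arbitrarily large $i$ of both parities. Within a complementary interval with $i$ even, the $e$-points form a nonempty set that accumulates only at the two ends.

The map $f_0(x)=\frac13+\operatorname{dist}(x,C)$ satisfies $\lambda'f_0=\lambda^-$. If the formula is satisfied in layer $0$, pull back the types of layers $0,\dots,k$ along $\lambda^-,\lambda',\dots,\lambda'$. As connecting maps use $f_0$ followed by identities.

If the formula is satisfied in a later layer, follow the transition map for $k$ steps from that layer. Use $\lambda$ for each copy of $F$ and $\lambda^\circ$ for each visit to $F^\circ$. Use $h$ as the connecting map from $F$ to $F^\circ$, and identities otherwise.

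In both cases we obtain a realisation after rescaling the intervals, and Lemma 7 applies. ∎

*Proof of Theorem 3.* By Lemma 11, $\mathfrak F_k$ validates every member of $\mathrm{Log}(\mathbb R)$ of depth at most $k$. Using $r,a,e$ also as variables, let $\psi_k$ be
$${\bigcirc}^{k+1}\big(r\wedge\Diamond a\wedge\Diamond(e\wedge\neg a)\wedge\Box({\boxdot}a\vee{\boxdot}\neg a)\big)\ \wedge\ \Box{\bigcirc}^{k+1}(\neg a\wedge\neg e)\ \wedge\ \Diamond{\bigcirc}^{k+1}\neg r.$$
This formula holds at the point $r$ of layer $0$ when each variable is true exactly at its namesakes.

Suppose it holds at $x$ in a model on $\mathbb R$, and put $y=f^{k+1}(x)$. By the first conjunct, the truth value of $a$ is locally constant on a punctured neighbourhood of $y$. It is therefore constant on each side of $y$, sufficiently close to $y$. One side consists of $a$-points, and on the other side $e$-points accumulate at $y$.

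Let $V$ be a sufficiently small open interval about $x$. Then $f^{k+1}(V)$ is an interval containing $y$. It is nondegenerate by the third conjunct, since $r$ holds at $y$. So it contains a point other than $y$ that satisfies $a\vee e$. This contradicts the second conjunct.

Hence $\neg\psi_k$ belongs to $\mathrm{Log}(\mathbb R)$ but is not valid in $\mathfrak F_k$. ∎

## 6. Remaining questions

The procedure of Section 4 gives no elementary complexity bound. Theorem 3 uses the derivative, so it does not settle whether the next–interior logic of $\mathbb R$ is finitely axiomatisable. For $n\ge2$, the exact degree of unsolvability of $\mathrm{Log}(\mathbb R^n)$, and the decidability of its depth-one fragment, are not determined here.
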